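\documentclass{amsart}
\usepackage{amssymb,url}
\usepackage[bookmarks=false,colorlinks=true]{hyperref}
\usepackage[margin=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lin}{line}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Line graphs and the incidence matrix]{The critical group of a
line graph via the incidence matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berget, Manion, Maxwell, Potechin and Reiner described the critical
group of a line graph under three kinds of hypotheses. We give short,
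self-contained proofs of all their main results, using the unsigned
incidence matrix.
\begin{itemize}
\item The bound on the number of generators comes from one pass
  through a suitably ordered list of the edges.
\item The structure modulo a common divisor of the degree sums is read
  from a root lattice of type $\mathsf A$ or $\mathsf D$.
\item In the exact sequence for a $d$-regular graph, the kernel and
  cokernel are those of a single matrix over $\ZZ/d\ZZ$, so the
  cokernel determines the kernel.
\end{itemize}
Their formula for regular nonbipartite graphs is obtained by
multiplying two lists of invariant factors. The same argument gives a
formula for regular bipartite graphs, a case they left open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

The cokernel of the Laplacian of a connected graph $H$ is the direct
sum of $\ZZ$ and a finite group $K(H)$, called the {\it critical group}
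or {\it sandpile group}. This group refines the number of spanning
trees of $H$, which is its order; see \cite{Bacher} for background.

Berget, Manion, Maxwell, Potechin and Reiner \cite{BMMPR} studied this
group for the {\it line graph} $\lin G$, whose vertices are the edges
of $G$, two being adjacent when they share an endpoint. Their central
result is an exact sequence for regular graphs,
Theorem~\ref{regular} below. The purpose of this paper is to prove it
more simply, along with the other main results of \cite{BMMPR}, which
keep their original numbers here. The proofs assume only the Smith
normal form and the classification of finite abelian groups.

Throughout, $G=(V,E)$ is a connected simple graph with at least one
edge, and
\[
n:=|V|,\qquad m:=|E|,\qquad \beta:=m-n+1,\qquad K:=K(\lin G).
\]
We write $\ZZ_d$ for $\ZZ/d\ZZ$. The {\it invariant factors}
$c_1,c_2,\ldots$ of a finite abelian group $\bigoplus_i\ZZ_{c_i}$ are
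listed so that $c_{i+1}$ divides $c_i$, and the list is padded with
$1$'s as needed.

\subsection{Graphs without a cut-edge}

The group $K(G)$ never needs more than $\beta$ generators. The first
result transfers this bound to the line graph.

\begin{theorem}[\cite{BMMPR}]\label{generators}
If $G$ has no cut-edge, then $K$ has a generating set of size at most
$\beta$.
\end{theorem}

The proof in \cite{BMMPR} builds a spanning tree and an ``absorption
order'' on its vertices and edges, by induction along an ear
decomposition. Section~\ref{generators-section} keeps their idea of
absorbing edges and vertex sums in turn, but needs only an ordering of
$E$, which is found greedily.

\subsection{Degree sums with a common divisor}

\begin{theorem}[\cite{BMMPR}, for prime powers]\label{divisibility}
Let the positive integer $q$ divide $\deg u+\deg v$ for every edge
$uv$. If $G$ is bipartite and $\beta\geq 1$, then
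\[
K/qK\cong \ZZ_q^{\beta-1}\oplus\ZZ_{\gcd(q,n)}.
\]
If $G$ is nonbipartite and $\beta\geq 2$, then
\[
K/qK\cong \ZZ_q^{\beta-2}\oplus
\begin{cases}
\ZZ_{\gcd(q,2)}^2 & \text{if $n$ is even,}\\
\ZZ_{\gcd(q,4)} & \text{if $n$ is odd.}
\end{cases}
\]
\end{theorem}

The conditions on $\beta$ say that $G$ has an even cycle or two odd
cycles, which is the hypothesis in \cite{BMMPR}.\footnote{For $q=2$
and $n$ odd, the last summand is printed in \cite{BMMPR} as $\ZZ_4$.
It should be $\ZZ_2$, since $K/2K$ has no element of order $4$. This
case occurs for two triangles sharing a vertex.} The original proof
chooses a spanning tree or unicyclic subgraph and computes the orders
of individual edges. In Section~\ref{divisibility-section} one change
of basis suffices.

\subsection{Regular line graphs}

\subsubsection{Regular graphs}

Let $\sd G$ be the {\it edge subdivision} of $G$. Its vertex set is
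$E\sqcup V$, and each $e\in E$ is joined to its two endpoints.

\begin{theorem}[\cite{BMMPR}]\label{regular}
Let $G$ be $d$-regular with $d\geq 3$. Put $C:=\ZZ_d$ if $G$ is
bipartite and $C:=\ZZ_{\gcd(2,d)}$ if it is not. The inclusion of
vertex sets $E\subset E\sqcup V$ induces a homomorphism $f$, and there
is an exact sequence
\[
0\rightarrow \ZZ_d^{\beta-2}\oplus C\rightarrow K(\lin G)
\overset{f}{\rightarrow} K(\sd G)\rightarrow C\rightarrow 0.
\]
\end{theorem}

The map $f$ is the one in \cite{BMMPR}, where it is defined on edge
lattices. Most of the work there concerns the kernel. It is dualized,
presented through the critical groups of the cliques of $\lin G$, and
bounded by deleting the vertices of $G$ one at a time. The classical
formula for the number of spanning trees of $\lin G$ then identifies
it. None of these steps is needed in Section~\ref{regular-section},
which shows directly that $f$ has the same kernel and cokernel as a
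map $\ZZ_d^{m-1}\rightarrow\ZZ_d^{n}$.

For a regular graph one can also write down $K$ itself. If $G$ is
regular and bipartite with sides $V_1,V_2$, let $\sigma\in\ZZ^V$ be
$+1$ on $V_1$ and $-1$ on $V_2$. Its coordinates sum to zero, so it
represents an element of $K(G)$. Let $K'(G)$ be the subgroup of
$K(G)/\langle\sigma\rangle$ generated by the differences $u-v$ of
vertices on the same side.

\begin{corollary}\label{formula}
Let $G$ be $d$-regular with $d\geq 3$.
\begin{enumerate}
\item[(a)] If $G$ is nonbipartite and $K(G)$ has invariant factors
$c_1,\ldots,c_\beta$, then
\[
K\cong\left(\bigoplus_{i=1}^{\beta-2}\ZZ_{2dc_i}\right)\oplus
\begin{cases}
\ZZ_{2c_{\beta-1}}\oplus\ZZ_{2c_\beta} & \text{if $n$ is even,}\\
\ZZ_{4c_{\beta-1}}\oplus\ZZ_{c_\beta} & \text{if $n$ is odd.}
\end{cases}
\]
\item[(b)] If $G$ is bipartite and $K'(G)$ has invariant factors
$c_1,\ldots,c_\beta$, then
\[
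K\cong\left(\bigoplus_{i=1}^{\beta-1}\ZZ_{2dc_i}\right)\oplus
\ZZ_{\gcd(2d,n)\,c_\beta}.
\]
\end{enumerate}
\end{corollary}

Part (a) is due to \cite{BMMPR}, where it is deduced from
Theorems~\ref{divisibility} and~\ref{regular} by means of Hall
polynomials and the Littlewood--Richardson rule.\footnote{The
statement in \cite{BMMPR} lists the invariant factors in the opposite
order. The proof and the examples there use the order given here.}
Section~\ref{formula-section} replaces that argument with an
isomorphism $2dK\cong K(G)$. Part (b) gives an answer to the question
raised at the end of \cite[Section~7]{BMMPR}. Particular families of
regular bipartite graphs were studied by Machacek \cite{Machacek} and
Zhang \cite{Zhang}.

\subsubsection{Semiregular bipartite graphs}

\begin{theorem}[\cite{BMMPR}]\label{semiregular}
Let $G$ be bipartite, with all vertices of the side $V_i$ having degree
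$d_i$ for $i=1,2$. Put $\gamma:=\gcd(d_1,d_2)$ and
$\lambda:=\lcm(d_1,d_2)$. There is a homomorphism
$g:K(\lin G)\rightarrow K(G)$ such that $\lambda$ annihilates
$\coker g$ and $(d_1+d_2)\lambda/\gamma$ annihilates $\ker g$.
\end{theorem}

For this result we follow the strategy of \cite{BMMPR}. The only
saving, in Section~\ref{semiregular-section}, is that one matrix
identity replaces their analysis of the cycles of $\lin G$.

\subsection{Related work}

The tools used here are familiar in other settings. Comparing the two
products of the incidence matrix with its transpose is the classical
way to find the spectrum of a line graph \cite{CDS}, and the link
between line graphs and root systems is due to Cameron, Goethals,
Seidel and Shult \cite{CGSS}. Identity \eqref{star-mesh} below is the
star--mesh transformation of electrical networks; Diaz-Lopez and
Louwsma \cite{DL} study the effect of a related operation on critical
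groups. The ordering in Section~\ref{generators-section} is an
$st$-numbering \cite{LEC} of $\lin G$, studied as an edge-order by
Schlipf and Schmidt \cite{SS}. The way it is used is akin to zero
forcing in $\sd G$, for which see \cite{Barrett}. Phillips
\cite{Phillips} has recently used the cycle and bond description to
study critical groups of clique graphs, which generalize line graphs.

Section~\ref{formula-section} is modeled on a theorem of Levine
\cite{Levine}. For a strongly connected digraph with all indegrees and
outdegrees equal to $d$, he shows that the critical group of the
directed line graph maps onto that of the digraph, and that the kernel
is the $d$-torsion subgroup. We will see that the same statement holds
for undirected nonbipartite $d$-regular graphs, with $2d$ in place
of~$d$.

\section{Some facts about abelian groups and lattices}

This section collects three standard facts. We write $\one$ for an
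all-ones vector and $\ZZ^X_0$ for the vectors in $\ZZ^X$ whose
coordinates sum to zero. Elements of $X$ are identified with the
standard basis vectors of $\ZZ^X$.

\subsection{Finite abelian groups}

\begin{lemma}\label{rank-nullity}
If $a\geq b$, every homomorphism $\phi:\ZZ_d^a\rightarrow\ZZ_d^b$ has
$\ker\phi\cong\ZZ_d^{a-b}\oplus\coker\phi$.
\end{lemma}

\begin{proof}
Lift $\phi$ to an integer matrix and put it in Smith normal form. The
last $a-b$ columns vanish and contribute $\ZZ_d^{a-b}$ to the kernel.
Each diagonal entry $s$ contributes $\ZZ_{\gcd(s,d)}$ to both the
kernel and the cokernel.
\end{proof}

\begin{lemma}\label{product}
Let $M$ be a finite abelian group and $q\geq1$. The $i$th invariant
factor of $M$ is the product of the $i$th invariant factors of $M/qM$
and $qM$.
\end{lemma}

\begin{proof}
If $M$ has invariant factors $k_i$, then
$M/qM\cong\bigoplus_i\ZZ_{\gcd(k_i,q)}$ and
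$qM\cong\bigoplus_i\ZZ_{\lcm(k_i,q)/q}$. In both sums each modulus
divides the preceding one, and the $i$th moduli have product $k_i$.
\end{proof}

\subsection{Two root lattices}

For a lattice $\Lambda\subset\ZZ^n$, the dual lattice $\Lambda^\#$
consists of the vectors in the real span of $\Lambda$ having integer
inner product with all of $\Lambda$. Expanding a basis of $\Lambda$ in
the dual basis shows that $\Lambda^\#/\Lambda$ is the cokernel of its
Gram matrix. Put
\[
\mathsf A_{n-1}:=\ZZ^n_0,\qquad
\mathsf D_n:=\{y\in\ZZ^n:\one\cdot y\text{ is even}\}.
\]

\begin{lemma}[see {\cite[Chapter 4]{CS}}]\label{roots}
The group $\Lambda^\#/\Lambda$ is $\ZZ_n$ for
$\Lambda=\mathsf A_{n-1}$. For $\Lambda=\mathsf D_n$ it is $\ZZ_2^2$ if
$n$ is even and $\ZZ_4$ if $n$ is odd.
\end{lemma}

\begin{proof}
Let $\epsilon_1,\ldots,\epsilon_n$ be the standard basis. The Gram
matrix of the basis $(\epsilon_i-\epsilon_n)_{i<n}$ of
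$\mathsf A_{n-1}$ presents the group with generators
$x_1,\ldots,x_{n-1}$ and relations $x_i+\sum_jx_j=0$. These say that
all $x_i$ are equal and $nx_1=0$.

The dual of $\mathsf D_n$ is $\ZZ^n\cup(\frac12\one+\ZZ^n)$. So the
quotient has order $4$ and is generated by $\epsilon_1$ and
$\frac12\one$. Here $2\epsilon_1\in\mathsf D_n$, while
$\one\in\mathsf D_n$ exactly when $n$ is even.
\end{proof}

\section{The critical group and the incidence matrix}

\subsection{Laplacians}\label{laplacians}

Let $H$ be a connected graph with vertex set $X$. Its Laplacian is the
map $L_H:\ZZ^X\rightarrow\ZZ^X$ sending a vertex $v$ to
$\sum_{u\sim v}(v-u)$. Since
$x\cdot L_Hx=\sum_{uv}(x_u-x_v)^2$, with the sum over edges, one has
$\ker L_H=\ZZ\one$. We use the presentation
\[
K(H)=\ZZ^X_0/\im L_H,\qquad\text{so that}\qquad
\coker L_H\cong\ZZ\oplus K(H).
\]
In \cite{BMMPR} the critical group is the edge lattice modulo cycles
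and bonds. The boundary map identifies the two presentations: it has
image $\ZZ^X_0$, its kernel is the cycle lattice, and it carries the
bond lattice onto $\im L_H$.

The group $K(G)$ is generated by the differences $u-v$ along edges, and
the differences across any cut sum to zero in it. Each edge of a
spanning tree lies in a cut containing no other tree edge. So the
$\beta$ edges outside the tree generate $K(G)$, and $\beta$ invariant
factors suffice for $K(G)$ and for any of its subquotients.

\subsection{The incidence matrix}

Define $N:\ZZ^E\rightarrow\ZZ^V$ by $N(uv)=u+v$. Its transpose $N^t$
sends a vertex to the sum of the edges containing it. If $D$ and $A$
are the degree and adjacency matrices of $G$, then $NN^t=D+A$ and
$L_G=D-A$.

Abbreviate $L:=L_{\lin G}$. The neighbors of $e=uv$ in $\lin G$ are the
other edges at $u$ and the other edges at $v$, so
\begin{equation}\label{line-laplacian}
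Le=(\deg u+\deg v)\,e-N^tu-N^tv=(\deg u+\deg v)\,e-N^tNe.
\end{equation}
For any bipartite $G$, let $\sigma\in\ZZ^V$ be $+1$ on one side and
$-1$ on the other.

\begin{lemma}\label{image}
If $G$ is bipartite, then $\im N=\{y\in\ZZ^V:\sigma\cdot y=0\}$ and
$\coker N\cong\ZZ$. Otherwise $\im N=\mathsf D_n$ and
$\coker N\cong\ZZ_2$.
\end{lemma}

\begin{proof}
Adjacent vertices are negatives of each other in $\coker N$. So any one
vertex generates this group, and an odd cycle forces its order to be at
most $2$. In the bipartite case $y\mapsto\sigma\cdot y$ maps $\coker N$
onto $\ZZ$, and in the other case $y\mapsto\one\cdot y\bmod 2$ maps it
onto $\ZZ_2$. These surjections must therefore be isomorphisms.
\end{proof}

\section{Proof of Theorem~\ref{generators}}\label{generators-section}

Here $G$ has no cut-edge, and we must generate $K$ by $\beta$ elements.

\begin{lemma}[{\cite{LEC,SS}}]\label{ordering}
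The edges of $G$ can be listed as $e_1,\ldots,e_m$ so that every edge
but the first meets an earlier edge, and every edge but the last meets
a later edge.
\end{lemma}

\begin{proof}
Let $H:=\lin G$. For every $e\in E$, the graph $H-e=\lin(G-e)$ is
connected. It suffices to pick the edges one at a time, each after the
first meeting an earlier one, so that the set $R$ of unpicked edges
always induces a connected subgraph $H[R]$. Any edge will do for $e_1$.

At a later step, let $R'$ be the set of members of $R$ meeting a picked
edge. It is nonempty because $H$ is connected. Fix $e^*\in R$, and pick
an $e\in R'$ at the greatest distance from $e^*$ in $H[R]$. As $H-e$ is
connected, every component of $H[R]-e$ contains a member of $R'$. A
shortest path in $H[R]$ from that member to $e^*$ avoids $e$, by the
choice of $e$. So every component contains $e^*$, and $H[R]-e$ is
connected or empty.
\end{proof}

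\begin{proof}[Proof of Theorem~\ref{generators}]
Order $E$ as in Lemma~\ref{ordering}, and call an edge {\it closing} if
it is the last edge at one of its endpoints. Only $e_m$ is last at both
endpoints. Hence there are $n-1$ closing edges and $\beta$ others.

Fix an endpoint $r$ of $e_1$. Let $Q\subset\coker L$ be the subgroup
generated by $N^tr$ and the $\beta$ edges that are not closing. We show
by induction on $i$ that $Q$ contains $e_i$, and contains $N^tv$ for
both endpoints $v$ of $e_i$.

If $e_i$ is not closing, it lies in $Q$ by definition. Suppose it is
the last edge at $v$. Since $\deg v\geq 2$, an earlier edge contains
$v$, so $N^tv\in Q$. Subtracting the other edges at $v$, which are all
earlier, gives $e_i\in Q$. Next, some endpoint $u$ of $e_i$ has
$N^tu\in Q$, because it is $r$ or lies on an earlier edge. Relation
\eqref{line-laplacian} gives the same for the other endpoint, which
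completes the induction.

Thus $\coker L\cong\ZZ\oplus K$ is generated by $\beta+1$ elements. So
$K/pK$ has dimension at most $\beta$ for every prime $p$, and $K$ is
generated by $\beta$ elements.
\end{proof}

\section{Proof of Theorem~\ref{divisibility}}
\label{divisibility-section}

Here $q$ divides every degree sum along an edge, and we must compute
$K/qK$.

\begin{proof}
By \eqref{line-laplacian} we have $L\equiv-N^tN\pmod q$. Therefore
\[
\ZZ_q\oplus K/qK\;\cong\;(\coker L)\otimes\ZZ_q\;\cong\;
(\coker N^tN)\otimes\ZZ_q.
\]
Let $\Lambda:=\im N$ have rank $r$. The surjection
$N:\ZZ^E\rightarrow\Lambda$ splits, so there is a unimodular matrix $U$
such that the columns of $NU$ are a basis of $\Lambda$ followed by
$m-r$ zero columns. Then $U^tN^tNU$ is a Gram matrix of $\Lambda$
bordered by zeros, and hence
\[
\coker N^tN\cong\ZZ^{m-r}\oplus\Lambda^\#/\Lambda.
\]
Now apply Lemma~\ref{image}. If $G$ is bipartite, changing the signs of
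the coordinates on one side carries $\Lambda$ isometrically to
$\mathsf A_{n-1}$, and $m-r=\beta$. Otherwise $\Lambda=\mathsf D_n$ and
$m-r=\beta-1$. In either case $m-r\geq1$ by hypothesis. Direct summands
of finite abelian groups can be cancelled, so
\[
K/qK\cong\ZZ_q^{m-r-1}\oplus
\bigl((\Lambda^\#/\Lambda)\otimes\ZZ_q\bigr).
\]
Lemma~\ref{roots} evaluates the last summand.
\end{proof}

\section{Proof of Theorem~\ref{regular}}\label{regular-section}

Here $G$ is $d$-regular with $d\geq 3$. We must construct
$f:K(\lin G)\rightarrow K(\sd G)$ with cokernel $C$ and kernel
$\ZZ_d^{\beta-2}\oplus C$.

\subsection{The map $f$}

By \eqref{line-laplacian} we have $L=2dI-N^tN$. The Laplacian of
$\sd G$ acts on $(x,y)\in\ZZ^E\oplus\ZZ^V$ by
\begin{equation}\label{sd-laplacian}
L_{\sd G}(x,y)=(2x-N^ty,\;dy-Nx).
\end{equation}
In particular,
\begin{equation}\label{star-mesh}
L_{\sd G}(dx,\,Nx)=(Lx,\,0).
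\end{equation}
So $x\mapsto(x,0)$ carries $\im L$ into $\im L_{\sd G}$, and induces a
homomorphism $f$ of critical groups.

The map of \cite{BMMPR} replaces an edge $(uv,vw)$ of $\lin G$ by the
path from $uv$ through $v$ to $vw$. The edge and the path have the same
boundary, so their map is $f$ under the identification in
Section~\ref{laplacians}.

\subsection{The kernel and cokernel of $f$}

Since $N\one=d\one$, reducing $N$ modulo $d$ gives a map
\[
\overline N:\ZZ_d^E/\ZZ_d\one\longrightarrow\ZZ_d^V.
\]

\begin{proposition}\label{same}
One has $\coker f\cong\coker\overline N$ and
$\ker f\cong\ker\overline N$.
\end{proposition}

\begin{proof}
The projection $(x,y)\mapsto y$ maps $\ZZ^{E\sqcup V}_0$ onto $\ZZ^V$
with kernel $\ZZ^E_0\oplus0$. By \eqref{sd-laplacian} it maps
$\im L_{\sd G}$ onto $d\ZZ^V+\im N$. Hence
\[
\coker f\cong\ZZ^V/(d\ZZ^V+\im N)=\coker\overline N.
\]

Let $P:=\{x\in\ZZ^E:Nx\in d\ZZ^V\}$. The second component of
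\eqref{sd-laplacian} vanishes exactly when $x\in P$ and $y=\frac1dNx$,
and the first component is then $\frac1dLx$. So $x\mapsto\frac1dLx$
induces a surjection $P\rightarrow\ker f$. It kills $x$ exactly when
$Lx=L(dz)$ for some $z\in\ZZ^E$. As $\ker L=\ZZ\one$, this means that
$x\in d\ZZ^E+\ZZ\one$. Hence
\[
\ker f\cong P/(d\ZZ^E+\ZZ\one)=\ker\overline N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
Lemma~\ref{image} gives
$\coker\overline N=(\coker N)\otimes\ZZ_d\cong C$. The domain of
$\overline N$ is isomorphic to $\ZZ_d^{m-1}$ and its target to
$\ZZ_d^n$, and $m-1\geq n$ because $m=dn/2>n$. Since $m-1-n=\beta-2$,
Lemma~\ref{rank-nullity} gives
$\ker\overline N\cong\ZZ_d^{\beta-2}\oplus C$. Now apply
Proposition~\ref{same}.
\end{proof}

\section{Proof of Corollary~\ref{formula}}\label{formula-section}

Again $G$ is $d$-regular with $d\geq3$, and we want the invariant
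factors of $K$. Theorem~\ref{divisibility} describes $K/2dK$, so by
Lemma~\ref{product} it remains to find $2dK$.

\begin{proposition}\label{multiple}
The group $2dK$ is isomorphic to $K(G)$ if $G$ is nonbipartite, and to
$K'(G)$ if $G$ is bipartite.
\end{proposition}

\begin{proof}
From $L=2dI-N^tN$ and $L_G=2dI-NN^t$ we get $NL=L_GN$ and
$N^tL_G=LN^t$. The maps $N$ and $N^t$ multiply coordinate sums by $2$
and $d$, respectively. So they induce homomorphisms
\[
K\overset{\phi}{\longrightarrow}K(G)\overset{\psi}{\longrightarrow}K
\]
whose composite is multiplication by $2d$. Thus $2dK$ is isomorphic to
the image of $\im\phi$ in $K(G)/\ker\psi$. Since $N$ doubles coordinate
sums, $\im\phi$ consists of the classes of the vectors in
$\im N\cap\ZZ^V_0$.

Suppose $y$ represents an element of $\ker\psi$, say $N^ty=Lx$. Put
$w:=y+Nx$. Then
\[
N^tw=2dx,\qquad L_Gw=2dw-2dNx=2dy.
\]
The first equation says that $w_u\equiv-w_v\pmod{2d}$ for every edge
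$uv$.

If $G$ is nonbipartite, any two vertices are joined by a walk of even
length. So $w=c\one+2dz$ for some $c\in\ZZ$ and $z\in\ZZ^V$, and the
second equation gives $y=L_Gz$. Thus $\psi$ is injective. Also $\phi$
is surjective, because $\im N\supset\ZZ_0^V$ by Lemma~\ref{image}.

If $G$ is bipartite, then instead $w=c\sigma+2dz$. Since
$L_G\sigma=2d\sigma$, we get $y=c\sigma+L_Gz$. Conversely
$N^t\sigma=0$, so $\ker\psi=\langle\sigma\rangle$. By
Lemma~\ref{image}, $\im N\cap\ZZ^V_0=\ZZ^{V_1}_0\oplus\ZZ^{V_2}_0$,
which is generated by the differences of vertices on the same side.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{formula}]
Apply Theorem~\ref{divisibility} with $q=2d$, noting that $d$ is even
when $n$ is odd. The invariant factors of $K/2dK$, as a list of length
$\beta$, are
\[
\begin{array}{ll}
(2d,\ldots,2d,\,2,\,2) & \text{if $G$ is nonbipartite and $n$ is even,}\\
(2d,\ldots,2d,\,4,\,1) & \text{if $G$ is nonbipartite and $n$ is odd,}\\
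(2d,\ldots,2d,\,\gcd(2d,n)) & \text{if $G$ is bipartite.}
\end{array}
\]
Those of $2dK$ are $(c_1,\ldots,c_\beta)$ by
Proposition~\ref{multiple}. By Lemma~\ref{product}, the termwise
product of the two lists gives the invariant factors of $K$.
\end{proof}

\begin{remark}
For nonbipartite $G$, the map $\phi:K(\lin G)\rightarrow K(G)$ is onto,
and its kernel $\ker\phi=\ker\psi\phi$ is the $2d$-torsion subgroup.
This is the analogue of Levine's theorem mentioned in the introduction.
\end{remark}

\section{Proof of Theorem~\ref{semiregular}}\label{semiregular-section}

Here $G$ is bipartite with degree $d_i$ on $V_i$. Put $s:=d_1+d_2$, so
that $L=sI-N^tN$. We must construct $g:K\rightarrow K(G)$ with kernel
killed by $s\lambda/\gamma$ and cokernel killed by $\lambda$.

\begin{proof}
Consider the diagonal integer matrices $S:=D/\gamma$ and
$T:=(sI-D)/\gamma$. The value of $S$ on either side is the value of $T$
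on the other, so $SA=AT$ and $ST=(\lambda/\gamma)I$. Therefore
\[
SNL=S(sI-D-A)N=(DT-AT)N=L_GTN.
\]
Transposing gives $N^tTL_G=LN^tS$. The maps $SN$ and $N^tT$ multiply
coordinate sums by $s/\gamma$ and $\lambda$, respectively. So they
induce homomorphisms $g:K\rightarrow K(G)$ and $g':K(G)\rightarrow K$.
The composite $g'g$ is induced by
\[
N^tTSN=(\lambda/\gamma)(sI-L),
\]
and so is multiplication by $s\lambda/\gamma$. Hence this number kills
$\ker g$.

Now take an edge $e=ab$ with $a\in V_1$ and $b\in V_2$, and put
$x:=d_2e-N^tb\in\ZZ^E_0$. The vector $Nx=d_2a-Ab$ is supported on
$V_1$, and it equals $d_2(a-b)+L_Gb$. Hence
\[
SNx=\lambda(a-b)+(d_1/\gamma)L_Gb,
\]
so $\lambda(a-b)\in\im g$. The differences $a-b$ generate $K(G)$, so
$\lambda$ kills $\coker g$.
\end{proof}

Since $SN(a'b-ab)=(\lambda/d_2)(a'-a)$, and similarly with the sides
exchanged, $g$ is the map defined in \cite[Section~8]{BMMPR}.

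\section{Examples}

\subsection{The complete bipartite graph $K_{d,d}$}

Let $G=K_{d,d}$ with $d\geq3$. It is noted in
\cite[Section~9.2]{BMMPR} that Theorem~\ref{regular} does not determine
$K$ for this graph. Corollary~\ref{formula}(b) does.

Write $\one_{V_i}$ for the indicator vector of $V_i$. For $v\in V_i$
one has $L_Gv=(dv-\one_{V_i})\pm\sigma$. So
$\im L_G+\ZZ\sigma=R_1\oplus R_2\oplus\ZZ\sigma$, where
$R_i\subset\ZZ^{V_i}_0$ is the image of the Laplacian of the complete
graph on $V_i$. The critical group of that complete graph is well known
to be $\ZZ_d^{d-2}$. Hence
\[
K'(G)\cong\ZZ^{V_1}_0/R_1\oplus\ZZ^{V_2}_0/R_2\cong\ZZ_d^{2d-4}.
\]
With $n=2d$ and $\beta=(d-1)^2$, we obtain
\[
K(\lin K_{d,d})\cong\ZZ_{2d^2}^{2d-4}\oplus\ZZ_{2d}^{(d-2)^2+1},
\]
which is the formula of Berget quoted in \cite{BMMPR}.

\subsection{The octahedron and the cube}

The critical groups of both graphs have invariant factors $(24,8,2)$;
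see \cite[Section~9.4]{BMMPR}. The octahedron is nonbipartite with
$d=4$, $n=6$ and $\beta=7$. Multiplying termwise by $(8,8,8,8,8,2,2)$
gives $(192,64,16,8,8,2,2)$ for its line graph.

The cube is bipartite with $d=3$, $n=8$ and $\beta=5$. The real
solutions of $L_Gz=c\sigma$ differ from $\frac c3\one_{V_1}$ by
constant vectors, so $\sigma$ has order $3$ and
$K(G)/\langle\sigma\rangle$ has invariant factors $(8,8,2)$. For every
edge $ab$ one has $3(a-b)=\sum_{a'\sim b}(a-a')$ in $K(G)$, so $K'(G)$
is the whole of this $2$-group. Multiplying by $(6,6,6,6,2)$ gives
$(48,48,12,6,2)$. Both answers agree with those in \cite{BMMPR}.

\end{document}
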